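# The Pythagorean theorem holds for every partition of a matrix into blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourin and Lee proved that if a matrix $A$ is partitioned into row or column compatible blocks $A_k$, then $|A|^2=\sum_k U_k|A_k|^2U_k^*$ for some isometries $U_k$. They asked which partitions have this property, and left the question open already for five blocks. We prove that the identity holds for every partition into submatrices, contiguous or not. More generally, every Bessel inequality $\sum_k\|L_kXR_k\|_2^2\le\|X\|_2^2$ lifts to an operator inequality, and every Parseval identity of this form lifts to an operator identity. We also determine all orthogonal decompositions of the space of matrices for which the Pythagorean identity holds, and we extend the result to compact operators.

## 1. Introduction

Matrices have entries in $\mathbb F=\mathbb R$ or $\mathbb C$, and $M_{m,n}$ is the space of $m\times n$ matrices, with $M_n=M_{n,n}$. We write $|X|=(X^*X)^{1/2}$ and $\|X\|_2^2=\operatorname{Tr}X^*X$. An *isometry* is a matrix $U$ with $U^*U=I$. The submatrix of $A$ with row set $\alpha$ and column set $\beta$ is $A[\alpha,\beta]$.

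A *tiling* is a partition
$$\{1,\dots,m\}\times\{1,\dots,n\}=\bigsqcup_{k=1}^r\alpha_k\times\beta_k$$
into nonempty product sets. The sets $\alpha_k,\beta_k$ need not be intervals. The *blocks* of $A\in M_{m,n}$ are the matrices $A_k=A[\alpha_k,\beta_k]$.

### Previously known results

A tiling is *row compatible* if any two of the $\alpha_k$ are equal or disjoint. It is *column compatible* if the same holds for the $\beta_k$. In either case, Bourin and Lee [4, Theorem 2.1] proved that
$$|A|^2=\sum_{k=1}^rU_k|A_k|^2U_k^*\tag{1}$$
for some isometries $U_k$. They also proved (1) for all partitions into four contiguous blocks [4, Corollary 4.1].

Their argument cuts the matrix into strips. It can be iterated, so it covers the tilings obtained by successive cuts. It does not apply to the five-block pinwheel
$$\begin{pmatrix}a&a&a&b&b\\a&a&a&b&b\\d&d&x&b&b\\d&d&c&c&c\\d&d&c&c&c\end{pmatrix},$$
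where the letters label the blocks, because no first cut is available.

Bourin and Lee state the pinwheel case as an open problem. They ask for which partitions (1) holds, and for which partitions the resulting singular value inequalities hold [4, Question 4.2]. They also leave open whether $|A|^3\ge\sum_k V_k|A_k|^3V_k^*$ holds, with suitable isometries, for all partitions [4, Section 5]. Their theorem is reproduced in [2] and was recently applied by Zhang [11]. To my knowledge, these questions have remained open.

For more general families, a majorization result is known from quantum information theory. Suppose that $L_k,R_k\in M_n$ satisfy $\sum_k\|L_kXR_k\|_2^2\le\|X\|_2^2$ for all $X$. Gheorghiu and Griffiths [6, Theorem 2] proved, in different notation, that
$$\sum_k\chi_j\big(|L_kAR_k|^2\big)\le\chi_j\big(|A|^2\big),\qquad 1\le j\le n,\tag{2}$$
where $\chi_j$ is the sum of the $j$ smallest eigenvalues. Inequalities of this kind do not imply a decomposition such as (1). For example, the spectra $(3,0)$ and $(1,0)$ on the left and $(2,2)$ on the right satisfy (2), but admit no such decomposition.

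### New results

The first theorem removes all hypotheses on the tiling.

**Theorem 1.** *For every tiling and every $A\in M_{m,n}$, there are isometries $U_k\in M_{n,|\beta_k|}$ such that (1) holds.*

It is a special case of a more general statement. For positive semidefinite $S\in M_n$ and $T\in M_q$, write $S\sim T$ if they have the same nonzero eigenvalues, counted with multiplicity. When $q\le n$, this means exactly that $S=UTU^*$ for an isometry $U\in M_{n,q}$.

**Theorem 2.** *Let $L_k\in M_{p_k,m}$ and $R_k\in M_{n,q_k}$, $1\le k\le r$, satisfy*
$$\sum_{k}\|L_kXR_k\|_2^2\le\|X\|_2^2\qquad\text{for all }X\in M_{m,n}.\tag{B}$$
*Let $A\in M_{m,n}$ and $A_k=L_kAR_k$. Then there are positive semidefinite $S_k\in M_n$ with*
$$S_k\sim|A_k|^2\qquad\text{and}\qquad\sum_kS_k\le|A|^2 .$$
*If $\sum_k\|A_k\|_2^2=\|A\|_2^2$, then $\sum_kS_k=|A|^2$.*

The matrices $L_k,R_k$ need not be projections, and no commutation is assumed. Since $\chi_j$ is monotone and superadditive, Theorem 2 also contains (2).

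The third theorem shows that the rectangular shape of the pieces is exactly what is needed.

**Theorem 3.** *Let $M_{m,n}=\mathcal S_1\oplus\dots\oplus\mathcal S_r$ be an orthogonal decomposition for the trace inner product, with orthogonal projections $\Pi_k$. The following are equivalent.*

*(a) For every $A$ there are unitaries $U_k\in M_n$ with $|A|^2=\sum_kU_k|\Pi_kA|^2U_k^*$.*

*(b) Each $\Pi_k$ maps matrices of rank one to matrices of rank at most one.*

*(c) Each $\Pi_k$ has the form $X\mapsto P_kXQ_k$, where $P_k$ and $Q_k$ are orthogonal projections.*

*In particular, suppose that the entry positions are partitioned into arbitrary nonempty sets $\Omega_k$, and that $\Pi_k$ sets the entries outside $\Omega_k$ to zero. Then (a) holds if and only if the $\Omega_k$ form a tiling.*

Section 5 extends Theorem 2 to compact operators and countable families. Section 6 answers the other two questions from [4] quoted above and gives further applications.

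### Method

Instead of cutting the matrix, we minimize a log-determinant function on $GL_n$. The gradient of this function is built from matrices with prescribed spectra. Obtaining such matrices from a lower bound on a function is the idea of Kempf and Ness [8]. It underlies Klyachko's work on sums of Hermitian matrices [9] and the operator scaling theory of Gurvits [7] and Franks [5].

The main new step is the lower bound, which we get by applying (B) to the residual of a regularized least squares problem. A precursor is the proof of (2) in [6], which applies (B) to the residual of a truncated singular value decomposition. The proofs of Theorems 1–3 are self-contained.

## 2. Three elementary lemmas

The following facts are standard. We include the short proofs.

**Lemma 4 (regularized least squares).** *For $B\in M_{p,q}$, $C\in M_{n,q}$ and $t>0$,*
$$\min_{Y\in M_{p,n}}\Big(\|B-YC\|_2^2+t\|Y\|_2^2\Big)=t\operatorname{Tr}\big[B^*B\,(tI+C^*C)^{-1}\big].$$

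*Proof.* Put $Z=B(tI+C^*C)^{-1}$ and $Y_0=ZC^*$, so that $B-Y_0C=tZ$. For $Y=Y_0+D$, the expression to be minimized is
$$\|tZ-DC\|_2^2+t\|ZC^*+D\|_2^2 .$$
The cross terms cancel, which leaves
$$t^2\|Z\|_2^2+t\|ZC^*\|_2^2+\|DC\|_2^2+t\|D\|_2^2 .$$
The minimum is attained at $D=0$. It equals $t\operatorname{Tr}Z(tI+C^*C)Z^*$, which is the stated value. ∎

**Lemma 5 (Jensen).** *If $M$ is positive definite and $V$ is an isometry, then*
$$\operatorname{Tr}V^*M^{-1}V\ge\operatorname{Tr}(V^*MV)^{-1},\qquad \operatorname{Tr}V^*(\log M)V\le\log\det(V^*MV).$$

*Proof.* Multiplying $V$ on the right by a unitary changes none of these quantities, so we may assume that $V^*MV$ is diagonal. For each column $v$ of $V$, the spectral theorem and the scalar Jensen inequality give
$$v^*M^{-1}v\ge(v^*Mv)^{-1},\qquad v^*(\log M)v\le\log(v^*Mv).$$
Sum over the columns. ∎

Let $T\in M_q$ be positive semidefinite, with nonzero eigenvalues $\tau_1\ge\dots\ge\tau_\rho$ and corresponding orthonormal eigenvectors $v_1,\dots,v_\rho$. Put $\tau_{\rho+1}=0$ and $\delta_i=\tau_i-\tau_{i+1}\ge0$, and let $V_i$ be the isometry with columns $v_1,\dots,v_i$. Then
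$$T=\sum_{i=1}^{\rho}\delta_iV_iV_i^* .$$
We call this a *layer decomposition* of $T$. The sum is empty if $T=0$.

For an injective matrix $Z$, let $P(Z)=Z(Z^*Z)^{-1}Z^*$ be the orthogonal projection onto its range.

**Lemma 6.** *With this notation, if $C\in M_{n,q}$ is injective on $\operatorname{ran}T$, then $\sum_i\delta_iP(CV_i)\sim T$.*

*Proof.* The vectors $Cv_1,\dots,Cv_\rho$ are linearly independent. The Gram–Schmidt process gives orthonormal vectors $w_1,\dots,w_\rho$ with $P(CV_i)=\sum_{j\le i}w_jw_j^*$. Hence $\sum_i\delta_iP(CV_i)=\sum_j\tau_jw_jw_j^*$. ∎

## 3. Proofs of Theorems 1 and 2

### Proof of Theorem 2

Replacing $(L_k,R_k)$ by $(cL_k,c^{-1}R_k)$ changes neither (B) nor $A_k$. Taking $c>0$ small, we may therefore assume that
$$\sum_kL_k^*L_k\le I.\tag{3}$$

Put $H=|A|^2$ and $H_k=|A_k|^2$, and choose layer decompositions
$$H=\sum_i\delta_iV_iV_i^*,\qquad H_k=\sum_i\delta_{ki}V_{ki}V_{ki}^* .$$
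We have
$$\operatorname{ran}H_k=\operatorname{ran}A_k^*\subseteq\operatorname{ran}R_k^*=(\ker R_k)^\perp .$$
Thus $R_k$ is injective on $\operatorname{ran}H_k$, and each matrix $W_{ki}:=R_kV_{ki}$ is injective.

For $g\in GL_n(\mathbb F)$, write $G=g^*g$ and define the smooth function
$$\Phi(g)=\sum_i\delta_i\log\det\big(I+V_i^*G^{-1}V_i\big)+\sum_{k,i}\delta_{ki}\log\det\big(W_{ki}^*GW_{ki}\big).$$

**Step 1: a resolvent inequality.** We claim that for all $g\in GL_n(\mathbb F)$ and $t>0$,
$$\operatorname{Tr}\big[H(tI+G)^{-1}\big]\ \ge\ \sum_k\operatorname{Tr}\big[H_k(tI+R_k^*GR_k)^{-1}\big].\tag{4}$$

Let $Y\in M_{m,n}$. Apply (B) to $X=A-Yg$, and use (3) to bound $\|Y\|_2^2$ from below. This gives
$$\|A-Yg\|_2^2+t\|Y\|_2^2\ \ge\ \sum_k\Big(\|A_k-(L_kY)(gR_k)\|_2^2+t\|L_kY\|_2^2\Big).$$
By Lemma 4 with $B=A_k$ and $C=gR_k$, the $k$-th term on the right is at least $t\operatorname{Tr}[H_k(tI+R_k^*GR_k)^{-1}]$. By Lemma 4 with $B=A$ and $C=g$, the minimum of the left side over $Y$ is $t\operatorname{Tr}[H(tI+G)^{-1}]$. Dividing by $t$ proves (4).

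**Step 2: $\Phi\ge0$.** Insert the layer decomposition of $H_k$ in (4). Then apply the first inequality of Lemma 5 with $M=tI+R_k^*GR_k$ and $V=V_{ki}$. We obtain
$$\operatorname{Tr}\big[H(tI+G)^{-1}\big]\ge\sum_{k,i}\delta_{ki}\operatorname{Tr}\big(tI+W_{ki}^*GW_{ki}\big)^{-1}.$$
For $x>0$,
$$\int_0^1\frac{dt}{t+x}=\log(1+x^{-1})\ge-\log x .$$
The matrices $G$ and $W_{ki}^*GW_{ki}$ are positive definite, so integration over $0<t<1$ gives
$$\operatorname{Tr}\big[H\log(I+G^{-1})\big]\ge-\sum_{k,i}\delta_{ki}\log\det\big(W_{ki}^*GW_{ki}\big).$$
On the other hand, the second inequality of Lemma 5, with $M=I+G^{-1}$, gives
$$\operatorname{Tr}\big[H\log(I+G^{-1})\big]\le\sum_i\delta_i\log\det\big(I+V_i^*G^{-1}V_i\big).$$
Together, the last two inequalities show that $\Phi(g)\ge0$.

**Step 3: approximate critical points.** The infimum of $\Phi$ need not be attained, so we add a penalty. Let
$$N(g)=\log\operatorname{Tr}(G+G^{-1})=\log\big(\|g\|_2^2+\|g^{-1}\|_2^2\big).$$
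The sublevel sets of $N$ are compact subsets of $GL_n(\mathbb F)$. Fix $\varepsilon>0$. Since $\Phi\ge0$, the function $\Phi+\varepsilon N$ attains its minimum at some $g\in GL_n(\mathbb F)$.

Let $K=K^*\in M_n$ and consider the curve $g_s=e^{sK/2}g$, $s\in\mathbb R$. With $h=(g^*)^{-1}$, we have
$$G_s=g^*e^{sK}g,\qquad G_s^{-1}=h^*e^{-sK}h .$$
Put $Z_i=hV_i$. From the formula $(\log\det M_s)'=\operatorname{Tr}M_s^{-1}M_s'$, the derivatives at $s=0$ are
$$\frac{d}{ds}\log\det\big(W_{ki}^*G_sW_{ki}\big)=\operatorname{Tr}\big[K\,P(gW_{ki})\big],$$
$$\frac{d}{ds}\log\det\big(I+V_i^*G_s^{-1}V_i\big)=-\operatorname{Tr}\big[K\,Z_i(I+Z_i^*Z_i)^{-1}Z_i^*\big].$$
Also, at $s=0$,
$$\frac{d}{ds}N(g_s)=\operatorname{Tr}[KD],\qquad\text{where}\quad D=\frac{gg^*-hh^*}{\operatorname{Tr}(gg^*+hh^*)} .$$
Note that $-I\le D\le I$.

Define
$$T_k=\sum_i\delta_{ki}P(gW_{ki}),\qquad T'=\sum_i\delta_iZ_i(I+Z_i^*Z_i)^{-1}Z_i^*,\qquad T=\sum_i\delta_iP(Z_i).$$
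Since $g$ is a minimizer, $\operatorname{Tr}\big[K\big(\sum_kT_k-T'+\varepsilon D\big)\big]=0$ for every self-adjoint $K$. The matrix in parentheses is self-adjoint, so it vanishes. Moreover $T'\le T$, because $(I+Z_i^*Z_i)^{-1}\le(Z_i^*Z_i)^{-1}$. Hence
$$\sum_kT_k=T'-\varepsilon D\le T+\varepsilon I.\tag{5}$$

**Step 4: passage to the limit.** Lemma 6 with $C=gR_k$ gives $T_k\sim H_k$. Lemma 6 with $C=h$ gives $T\sim H$. Both $T$ and $H$ are $n\times n$, so $H=UTU^*$ for a unitary $U$. Put $S_k^\varepsilon=UT_kU^*$. Then (5) gives
$$S_k^\varepsilon\sim H_k,\qquad\sum_kS_k^\varepsilon\le H+\varepsilon I .$$
For each $k$, the set $\{S\in M_n:S\ge0,\ S\sim H_k\}$ is a single unitary orbit, and so it is compact. Along a suitable sequence $\varepsilon\to0$, the matrices $S_k^\varepsilon$ therefore converge to matrices $S_k\sim H_k$ with $\sum_kS_k\le H$.

Finally, the positive semidefinite matrix $H-\sum_kS_k$ has trace $\|A\|_2^2-\sum_k\|A_k\|_2^2$. If this number is zero, the matrix is zero. ∎

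### Proof of Theorem 1

Let $L_k$ and $R_k$ be the coordinate selection matrices for which $L_kXR_k=X[\alpha_k,\beta_k]$. Every entry of $X$ lies in exactly one block, so (B) holds with equality for all $X$. Theorem 2 gives $|A|^2=\sum_kS_k$ with $S_k\sim|A_k|^2$. Since $|\beta_k|\le n$, we have $S_k=U_k|A_k|^2U_k^*$ for an isometry $U_k\in M_{n,|\beta_k|}$. ∎

## 4. Proof of Theorem 3

**(c) ⇒ (a).** Apply Theorem 2 with $L_k=P_k$ and $R_k=Q_k$. Here (B) holds with equality, and $q_k=n$.

**(a) ⇒ (b).** The inequality $U_k|\Pi_kA|^2U_k^*\le|A|^2$ implies $\operatorname{rank}\Pi_kA\le\operatorname{rank}A$.

**(b) ⇒ (c).** Fix $k$ and write $\Pi=\Pi_k$ and $\mathcal S=\mathcal S_k$. We first prove the following exchange property for nonzero vectors $x,y,u,v$:
$$xy^*\in\mathcal S\ \text{ and }\ uv^*\in\mathcal S\quad\Longrightarrow\quad xv^*\in\mathcal S.\tag{6}$$

Suppose instead that $xv^*\notin\mathcal S$. Then $x,u$ are linearly independent, and so are $y,v$. Let $Z$ be either $\Pi(xv^*)$ or $\Pi(uy^*)$. In both cases, each of the matrices
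$$Z,\qquad Z+xy^*,\qquad Z+uv^*$$
is the image under $\Pi$ of a rank one matrix. Each therefore has rank at most one.

Assume that $Z=ab^*\ne0$. A sum of two rank one matrices has rank two unless their left factors are parallel or their right factors are parallel. Thus
$$(a\parallel x\ \text{ or }\ b\parallel y)\qquad\text{and}\qquad(a\parallel u\ \text{ or }\ b\parallel v).$$
By linear independence, $Z$ is a nonzero multiple of $xv^*$ or of $uy^*$. The first case is impossible, because $Z\in\mathcal S$.

So both $\Pi(xv^*)$ and $\Pi(uy^*)$ are multiples of $uy^*$, possibly zero. Consequently, for some scalar $c$,
$$\Pi\big((x+u)(y+v)^*\big)=(x+cu)y^*+uv^* .$$
The right side has rank two, which contradicts (b). This proves (6).

By (b), the space $\mathcal S=\operatorname{ran}\Pi$ is spanned by rank one matrices $x_iy_i^*$. By (6), it contains every $x_iy_j^*$. Hence $\mathcal S=PM_{m,n}Q$, where $P$ and $Q$ are the orthogonal projections onto the spans of the $x_i$ and of the $y_j$. The orthogonal projection onto this space is $X\mapsto PXQ$, so (c) holds.

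For the last assertion of the theorem, a tiling clearly satisfies (c). Conversely, if (a) holds, then (6) applied to matrix units shows that $(i,j),(i',j')\in\Omega_k$ implies $(i,j')\in\Omega_k$. So each $\Omega_k$ is a product set. ∎

## 5. Compact operators

**Theorem 7.** *Let $L_k:\mathcal K\to\mathcal K_k$ and $R_k:\mathcal H_k\to\mathcal H$, $k=1,2,\dots$, be a finite or countable family of bounded operators between Hilbert spaces. Assume that the inequality in (B) holds for all finite rank $X:\mathcal H\to\mathcal K$. Let $A:\mathcal H\to\mathcal K$ be compact, and put $A_k=L_kAR_k$.*

*Then there are partial isometries $U_k:\mathcal H_k\to\mathcal H$, with initial spaces $(\ker A_k)^\perp$, such that*
$$\sum_kU_k|A_k|^2U_k^*\le|A|^2,$$
*where the sum converges strongly. They can be chosen to give equality in each of the following cases:*

*(i) the family is finite, and (B) is an equality for all finite rank $X$;*

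*(ii) $\sum_k\|A_k\|_2^2=\|A\|_2^2<\infty$.*

*Proof.* We use $\sim$ for positive compact operators with the same meaning as before. Let $H=|A|^2$, and let $E_j$ be its spectral projection for the interval $(j^{-2},\infty)$. Then $E_j$ has finite rank, and $AE_j\to A$ in operator norm.

Apply Theorem 2 to $A:\operatorname{ran}E_j\to\operatorname{ran}AE_j$ and the pairs $(L_k|_{\operatorname{ran}AE_j},\,E_jR_k)$ with $k\le j$. All these operators have finite rank, so they can be regarded as matrices. We obtain positive finite rank operators $S_{k,j}$ on $\mathcal H$ with
$$S_{k,j}\sim|L_kAE_jR_k|^2,\qquad\sum_{k\le j}S_{k,j}\le HE_j\le H.\tag{7}$$

The set $\{S:0\le S\le H\}$ is norm compact. Indeed, each of its elements satisfies $\|S^{1/2}(I-E_j)\|\le1/j$, and hence
$$\|S-E_jSE_j\|\le2\|A\|/j .$$
The operators $E_jSE_j$ lie in a bounded subset of a finite-dimensional space. So the set is totally bounded, and it is clearly closed.

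By a diagonal argument, there is a subsequence of indices $j$ along which $S_{k,j}\to S_k$ in norm for every $k$. The decreasingly ordered eigenvalues of a positive compact operator are norm continuous. Therefore $S_k\sim|A_k|^2$, and matching eigenvectors gives $S_k=U_k|A_k|^2U_k^*$ with $U_k$ as stated.

By (7), all partial sums of $\sum_kS_k$ are at most $H$. So the series converges strongly, and its sum is at most $H$.

In case (i), Theorem 2 gives $\sum_kS_{k,j}=HE_j$ for all large $j$, and the equality passes to the limit. In case (ii), the positive operator $H-\sum_kS_k$ has trace zero. ∎

## 6. Consequences

### Inequalities for arbitrary tilings

Let $\mu_1\ge\mu_2\ge\cdots$ denote singular values, extended by zeros. With Theorem 1 available, the deductions made in [4] apply to every tiling. Parts (a) and (b) below answer the other two questions quoted in the introduction.

**Corollary 8.** *Let $A_1,\dots,A_r$ be the blocks of a complex matrix $A$ in any tiling.*

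*(a) For all integers $j_1,\dots,j_r\ge0$,*
$$\mu_{j_1+\dots+j_r+1}^2(A)\le\sum_k\mu_{j_k+1}^2(A_k).$$

*(b) Let $\psi:[0,\infty)\to[0,\infty)$ be continuous, with $\psi(0)=0$. If $\psi(\sqrt t)$ is convex, there are isometries $V_k$ with*
$$\psi(|A|)\ge\sum_kV_k\psi(|A_k|)V_k^* .$$
*This applies in particular to $\psi(t)=t^3$. If $\psi(\sqrt t)$ is concave, the reverse inequality holds for suitable isometries.*

*(c) The isometries in (1) satisfy $\sum_kU_k|A_k|U_k^*\le\sqrt r\,|A|$.*

*Proof.* Part (a) is Weyl's inequality applied to (1). Part (c) follows from (1), divided by $r$, and the operator concavity of the square root.

For (b) we use the Aujla–Bourin inequality ([1]; see also [3, Corollary 3.2]). It states that if $f$ is monotone and convex on $[0,\infty)$ with $f(0)\le0$, and $S,T\ge0$, then
$$f(S+T)\ge Uf(S)U^*+Vf(T)V^*$$
for some unitaries $U,V$. Apply it repeatedly to (1), with $f(t)=\psi(\sqrt t)$ in the convex case and $f(t)=-\psi(\sqrt t)$ in the concave case. In both cases $f$ is monotone and $f(0)=0$. The latter gives $f(U_k|A_k|^2U_k^*)=U_kf(|A_k|^2)U_k^*$, and the result follows. ∎

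### Overlapping blocks

**Corollary 9.** *Let $\alpha_k\times\beta_k$, $1\le k\le r$, be nonempty product sets, and let $w_k\ge0$ satisfy $\sum_kw_k\mathbf 1_{\alpha_k\times\beta_k}\le1$. For every $A$ there are isometries $U_k$ with*
$$\sum_kw_k\,U_k\,|A[\alpha_k,\beta_k]|^2\,U_k^*\le|A|^2 .$$
*Equality holds if $\sum_kw_k\mathbf 1_{\alpha_k\times\beta_k}=1$ at every position.*

*Proof.* Apply Theorem 2 to the maps $X\mapsto\sqrt{w_k}\,X[\alpha_k,\beta_k]$. ∎

There is no reverse inequality for coverings. The invertible matrix
$$\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}$$
is covered by two $2\times2$ blocks of rank one and two zero entries. For this covering, any sum $\sum_kU_k|A_k|^2U_k^*$ has rank at most two, so it cannot dominate $|A|^2$.

### A coordinate-free form

**Corollary 10.** *Let $A_1,\dots,A_r\in M_{m,n}$. Suppose that for each pair $k\ne l$, at least one of $A_k^*A_l$ and $A_kA_l^*$ is zero. Then there are unitaries $U_k\in M_n$ with*
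$$\Big|\sum_kA_k\Big|^2=\sum_kU_k|A_k|^2U_k^* .$$

*Proof.* Let $P_k$ and $Q_k$ be the orthogonal projections onto the ranges of $A_k$ and $A_k^*$. For $k\ne l$, we have $P_kP_l=0$ or $Q_kQ_l=0$. The maps $X\mapsto P_kXQ_k$ are therefore mutually orthogonal projections on $M_{m,n}$, and (B) holds. For $A=\sum_kA_k$, we have $P_kAQ_k=A_k$ and $\|A\|_2^2=\sum_k\|A_k\|_2^2$. Now apply Theorem 2. ∎

### Separable measurements

Lo and Popescu [10] showed that, on a given bipartite pure state, a protocol of local operations and classical communication can be replaced by one local measurement followed by a unitary on the other side. Gheorghiu and Griffiths [6, Section III, (ii)] obtained such a replacement for all separable measurements, but with a possibly different number of outcomes. Theorem 2 gives a replacement outcome by outcome.

**Corollary 11.** *Let $E_k\in M_m(\mathbb C)$ and $F_k\in M_n(\mathbb C)$ satisfy $\sum_{k=1}^rE_k^*E_k\otimes F_k^*F_k=I$. For every $\xi\in\mathbb C^m\otimes\mathbb C^n$, there are $B_k\in M_m(\mathbb C)$ with $\sum_{k=1}^rB_k^*B_k=I$, and unitaries $W_k\in M_n(\mathbb C)$, such that*
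$$(E_k\otimes F_k)\xi=(B_k\otimes W_k)\xi,\qquad k=1,\dots,r.$$

*Proof.* Identify $\mathbb C^m\otimes\mathbb C^n$ with $M_{m,n}$, so that $E\otimes F$ acts by $X\mapsto EXF^{\mathsf T}$. Let $A$ correspond to $\xi$, and put $A_k=E_kAF_k^{\mathsf T}$. The hypothesis says that (B) holds with equality. By Theorem 2 there are unitaries $U_k$ with
$$\|Ax\|^2=\sum_k\|A_kU_k^*x\|^2\qquad\text{for all }x\in\mathbb C^n .$$
Thus $Ax\mapsto(A_kU_k^*x)_{k=1}^r$ is a well-defined isometry from $\operatorname{ran}A$ into $(\mathbb C^m)^r$. Extend it to an isometry on $\mathbb C^m$, and let $B_k$ be its components. Then $\sum_kB_k^*B_k=I$ and $A_k=B_kAU_k$. Take $W_k=U_k^{\mathsf T}$. ∎
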